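\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title[Bifurcation from infinity]{Bifurcation from infinity on $\R^N$ via solutions of prescribed norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

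\begin{abstract}
A short proof is given of the theorem of \'Cwiszewski and Kryszewski on asymptotic bifurcation for a semilinear Schr\"odinger equation with a Kato--Rellich type potential and a nonlinearity dominated by a square integrable function. It is shown that near every isolated eigenvalue of finite multiplicity there are solutions of any sufficiently large $L^2$-norm. Hence the parity, resonance and Lipschitz assumptions of that theorem can all be dropped. The proof consists of an application of the Brouwer degree on a finite-dimensional sphere and a Galerkin limit.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns large solutions of the problem
\begin{equation}\label{problem}
\left\{\begin{array}{l}
-\Delta u+V(x)u=\lambda u+f(x,u),\quad x\in\R^N,\\
u\in H^1(\R^N),
\end{array}\right.
\end{equation}
when the real parameter $\lambda$ is close to an eigenvalue of the hamiltonian $\A:=-\Delta+V$.

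\begin{definition}
We call $\lambda_0\in\R$ a point of \emph{bifurcation from infinity} (or of \emph{asymptotic bifurcation}) if \eqref{problem} has weak solutions $(\lambda_n,u_n)$, $n\geq1$, with $\lambda_n\to\lambda_0$ and $\|u_n\|_{H^1}\to\infty$.
\end{definition}

The subject goes back to Krasnoselskii \cite{Kras} and Rabinowitz \cite{Rab73}. The topological degree detects bifurcation at eigenvalues of odd multiplicity, whereas for even multiplicity one appeals to the gradient structure of the equation; see \cite{MS,SW} for bounded domains. On $\R^N$ the essential spectrum is an additional obstacle. For bounded potentials it was overcome by Stuart \cite{Stuart} with degree theory, by Kryszewski and Szulkin \cite{KS} with degree and Morse theory, and by Li and Wang \cite{LW}, who also obtain multiple solutions, with invariant manifolds and the Conley index. These three papers require the Lipschitz constant of the nonlinearity to be small relative to a spectral distance. \'Cwiszewski and Kryszewski \cite{CK} replaced this smallness by a square integrable bound on $f$ and admitted unbounded potentials. Our aim is a simple proof of their theorem.

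Throughout the paper we assume, as in \cite{CK}, that
\begin{equation}\label{potential}
V=V_\infty+V_0,\qquad V_\infty\in L^\infty(\R^N),\quad V_0\in L^p(\R^N),
\end{equation}
with a finite exponent $p$ such that $p\geq2$ if $N=1$, $p>2$ if $N=2$ and $p\geq N$ if $N\geq3$. The function $f:\R^N\times\R\to\R$ is of Carath\'eodory type and, for some $m\in L^2(\R^N)$,
\begin{equation}\label{bound}
|f(x,s)|\leq m(x)\quad\text{for a.e. }x\in\R^N\text{ and all }s\in\R.
\end{equation}
In \cite{CK} a Lipschitz condition $|f(x,s)-f(x,t)|\leq l(x)|s-t|$, with $l$ of the form \eqref{potential}, is imposed as well; we shall not need it. The following \emph{Landesman--Lazer} and \emph{strong resonance} conditions are recalled only in order to state the theorem.
\begin{itemize}
\item[$(LL)_\pm$] For a.e. $x$, $\liminf_{s\to+\infty}(\pm f(x,s))\geq0\geq\limsup_{s\to-\infty}(\pm f(x,s))$, and both inequalities are strict on a set of positive measure.
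\item[$(SR)_\pm$] For a.e. $x$ and all $s$, $\pm sf(x,s)\geq0$; the limits of $sf(x,s)$ as $s\to+\infty$ and as $s\to-\infty$ exist a.e., belong to $L^\infty(\R^N)$ and are nonzero on a set of positive measure.
\end{itemize}
Put
\[
\alpha_\infty:=\lim_{R\to\infty}\alpha_R,\qquad\text{where }\ \alpha_R:=\essinf_{|x|\geq R}V_\infty(x).
\]

\begin{theorem}[{\cite[Theorem 1.4]{CK}}]\label{thm:CK}
A number $\lambda_0\in\sigma(\A)$ is a point of bifurcation from infinity for \eqref{problem} in each of the following cases:
\begin{itemize}
\item[(i)] $\lambda_0$ is an isolated eigenvalue of odd multiplicity;
\item[(ii)] $\lambda_0<\alpha_\infty$ and $f$ satisfies one of $(LL)_\pm$, $(SR)_\pm$.
\end{itemize}
\end{theorem}

In both cases $\lambda_0$ is an isolated eigenvalue of finite multiplicity (see Lemma \ref{lem:spectrum}), and this is all that matters. We deduce Theorem \ref{thm:CK} from the following stronger result.

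\begin{theorem}\label{thm:main}
Assume \eqref{potential} and \eqref{bound}, and let $\lambda_0$ be an isolated eigenvalue of $\A$ of finite multiplicity. Put $M:=\|m\|_{L^2}$ and $d:=\dist(\lambda_0,\sigma(\A)\setminus\{\lambda_0\})$. Then, for every $r>10M/d$, problem \eqref{problem} has a solution $(\lambda,u)\in\R\times H^2(\R^N)$ such that
\[
\|u\|_{L^2}=r\qquad\text{and}\qquad|\lambda-\lambda_0|\leq M/r.
\]
\end{theorem}

\begin{remark}
(1) In \cite{CK} the two cases have separate proofs. Case (i) rests on the Leray--Schauder index. Case (ii) involves the associated parabolic semiflow, tail estimates yielding its admissibility, Rybakowski's Conley index and its computation by linearization, a priori bounds for full trajectories, and unique continuation. None of these is used below. We prescribe the norm of $u$ and obtain $\lambda$ as a Lagrange multiplier. The solutions are then large by construction, and one argument covers both cases, including eigenvalues in gaps of the essential spectrum. It does not, however, produce the continuum of solutions which the degree provides in case (i); see \cite[Remark 5.1]{CK}.

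(2) The ingredients are classical. Detecting bifurcation at an eigenvalue of arbitrary multiplicity by a minimax on spheres is an idea of Krasnoselskii \cite[Chapter VI]{Kras}. The closest earlier result in this spirit that we know of is due to Toland \cite{Toland}; see also the account in \cite[Section 1]{KS}. It concerns the equation $u=\lambda(Bu+\mathcal N(u))$, where $B$ is bounded and linear, $\mathcal N(u)=o(\|u\|)$ at infinity and $B+\mathcal N$ is a gradient $k$-set contraction, and it gives asymptotic bifurcation at all characteristic values $\lambda_0$ of $B$ with $k|\lambda_0|<1$. A related result is the persistence of unit eigenvectors under $C^1$ gradient perturbations \cite{CFP}. The intersection argument in Lemma \ref{lem:sphere} is that of the saddle point theorem of Rabinowitz \cite{Rab86}, carried out on a sphere, and Galerkin approximation is a standard way to treat indefinite functionals; see e.g. \cite{Rab78}. Our contribution is to combine these ideas for \eqref{problem}. The theorems just mentioned are not invoked in the proof.
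\end{remark}

Theorem \ref{thm:main} has a direct physical meaning. Let $f$ be odd in $s$ and extend it to complex arguments by $f(x,e^{i\theta}s):=e^{i\theta}f(x,s)$. Then $\psi(t,x)=e^{-i\lambda t}u(x)$ is a standing wave of $i\psi_t=-\Delta\psi+V\psi-f(x,\psi)$. Thus every isolated energy level of finite multiplicity gives rise to bound states of every sufficiently large mass $r^2$.

Section 2 lists the textbook facts that we use. Section 3 contains the required properties of $\A$ and of the nonlinear term, and both theorems are proved in Section 4.

\section{Preliminaries}

All spaces are real. We abbreviate $L^p(\R^N)$ and $H^k(\R^N)$ to $L^p$ and $H^k$, and put $B_R:=\{x\in\R^N\mid |x|<R\}$. The symbols $\la\cdot,\cdot\ra$ and $\|\cdot\|$ denote the inner product and the norm of $L^2$, or of the Euclidean space under consideration. Besides the spectral theorem we use the following facts.

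\begin{itemize}
\item[(P1)] (Sobolev, Rellich; \cite{Adams}.) If $p$ is as in \eqref{potential} and $1/p+1/q=1/2$, then $H^1$ embeds continuously in $L^q$. If $u_n\rightharpoonup u$ in $H^1$, then $u_n\to u$ in $L^2_{\rm loc}$.
\item[(P2)] (Kato--Rellich; \cite[Theorem X.12]{RS}.) If $T$ is self-adjoint, $W$ is symmetric on $D(T)$ and $\|Wu\|\leq a\|Tu\|+b\|u\|$ on $D(T)$ with $a<1$, then $T+W$ is self-adjoint on $D(T)$.
\item[(P3)] (Weyl; \cite[Theorem VII.12]{RS}.) If $T$ is self-adjoint and $\lambda\in\sigma(T)$ is not an isolated eigenvalue of finite multiplicity, then $(T-\lambda)u_n\to0$ for some orthonormal sequence $(u_n)$ in $D(T)$.
\item[(P4)] (Homotopy invariance of the Brouwer degree; \cite[Chapter 1]{Deimling}.) Let $D$ be the closed ball of radius $r>0$ about $0$ in a finite-dimensional Euclidean space $Y$. If $(t,y)\mapsto h_t(y)\in Y$ is continuous on $[0,\infty)\times D$, $h_0$ is the identity and $h_t(y)\neq0$ for all $t\geq0$ and $\|y\|=r$, then every $h_t$ has a zero in $D$. (This is trivial if $Y=\{0\}$.)
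\end{itemize}

\section{Spectral and compactness properties}

By the H\"older inequality and (P1), there is $C>0$ such that
\begin{equation}\label{Vu}
\|Vu\|\leq\|V_\infty\|_{L^\infty}\|u\|+\|V_0\|_{L^p}\|u\|_{L^q}\leq C\|u\|_{H^1},\qquad u\in H^1.
\end{equation}
Since $\|\nabla u\|^2\leq\|\Delta u\|\|u\|$ on $H^2$, (P2) applies, and $\A$ is self-adjoint in $L^2$ with domain $H^2$. Moreover, $\|u\|_{H^1}^2\leq\la\A u,u\ra+C\|u\|_{H^1}\|u\|+\|u\|^2$, so that
\begin{equation}\label{garding}
\|u\|_{H^1}^2\leq2\la\A u,u\ra+(C^2+2)\|u\|^2,\qquad u\in H^2.
\end{equation}
The next lemma is well known (comp. \cite{Persson}); we include its proof for completeness.

\begin{lemma}\label{lem:spectrum}
Every $\lambda\in\sigma(\A)$ with $\lambda<\alpha_\infty$ is an isolated eigenvalue of finite multiplicity.
\end{lemma}

\begin{proof}
Otherwise take $(u_n)$ from (P3). Then $\la\A u_n,u_n\ra\to\lambda$, so $(u_n)$ is bounded in $H^1$ by \eqref{garding}. Being orthonormal in $L^2$, it tends to $0$ weakly in $H^1$, hence strongly in $L^2_{\rm loc}$. Since $V-\alpha_R\geq V_0$ a.e. outside $B_R$,
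\begin{align*}
\la\A u_n,u_n\ra-\alpha_R&\geq\int_{\R^N}(V-\alpha_R)u_n^2\,dx\\
&\geq-\|(V-\alpha_R)u_n\|\,\|u_n\|_{L^2(B_R)}-\|V_0\|_{L^p(\R^N\setminus B_R)}\|u_n\|_{L^q}.
\end{align*}
Let $n\to\infty$ and then $R\to\infty$. By \eqref{Vu} and (P1) we get $\lambda\geq\alpha_\infty$, a contradiction.
\end{proof}

For $u\in L^2$ put
\[
\F(u):=f(\cdot,u(\cdot)),\qquad\Psi(u):=\int_{\R^N}\int_0^{u(x)}f(x,s)\,ds\,dx.
\]
By \eqref{bound} these are well defined and $\|\F(u)\|\leq M$. Furthermore,
\begin{equation}\label{Fcont}
u_n\to u\ \text{ in }L^2_{\rm loc}\quad\Longrightarrow\quad\F(u_n)\to\F(u)\ \text{ in }L^2.
\end{equation}
Indeed, each subsequence of $(u_n)$ has a further subsequence tending to $u$ a.e., and dominated convergence applies with the majorant $4m^2$. Dominated convergence, now with the majorant $m|\varphi|$, also shows that the derivative of $\Psi$ at $u$ in a direction $\varphi\in L^2$ equals $\la\F(u),\varphi\ra$. Hence $\Psi\in C^1(L^2)$ and $\nabla\Psi=\F$.

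\section{Sufficient conditions -- proofs of Theorems \ref{thm:CK} and \ref{thm:main}}

We first solve the problem in finite dimensions, with bounds that do not depend on the dimension.

\begin{lemma}\label{lem:sphere}
Let $E=Y\oplus Z$ be an orthogonal decomposition of a finite-dimensional Euclidean space, let $e\in Z$ be a unit vector and let $d>0$. Suppose that $T:E\to E$ is linear and symmetric, and
\[
\la Ty,y\ra\leq-d\|y\|^2\ \text{ for }y\in Y,\qquad\la Tz,z\ra\geq0\ \text{ for }z\in Z,\qquad Te=0.
\]
If $g\in C^1(E)$ and $\|\nabla g\|\leq M$ on $E$, then for every $r>4M/d$ there are $u\in E$ and $\mu\in\R$ such that
\[
Tu=\mu u+\nabla g(u),\qquad\|u\|=r,\qquad|\mu|\leq5M/r.
\]
\end{lemma}

\begin{proof}
The gradients of the mollifications of $g$ are bounded by $M$ and tend to $\nabla g$ locally uniformly, and $(u,\mu)$ is sought in a compact set. So we may assume that $g$ is smooth and, subtracting a constant, that $g(0)=0$. Then $|g|\leq Mr$ on the sphere $S:=\{u\in E\mid\|u\|=r\}$. Put
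\[
J(u):=\tfrac12\la Tu,u\ra-g(u),\qquad\mu(u):=r^{-2}\la\nabla J(u),u\ra,\qquad G(u):=\nabla J(u)-\mu(u)u.
\]
On the compact set $K:=\{u\in S\mid|J(u)|\leq Mr\}$ we have
\[
r^2|\mu(u)|=|2J(u)+2g(u)-\la\nabla g(u),u\ra|\leq5Mr.
\]
It is therefore enough to show that $G$ has a zero in $K$.

The smooth field $-G$ is tangent to $S$. It generates a flow $\eta_t$ on $S$, along which
\begin{equation}\label{descent}
\frac{d}{dt}J(\eta_t(u))=-\|G(\eta_t(u))\|^2.
\end{equation}
We apply this flow to the hemisphere parametrized by
\[
\gamma(y):=y+\sqrt{r^2-\|y\|^2}\,e\in S,\qquad y\in D:=\{y\in Y\mid\|y\|\leq r\}.
\]
The assumptions on $T$ give
\begin{equation}\label{levels}
J(\gamma(y))\leq Mr-\tfrac d2\|y\|^2\ \text{ for }y\in D,\qquad J\geq-Mr\ \text{ on }S\cap Z.
\end{equation}
If $\|y\|=r$ and $t\geq0$, then $J(\eta_t(\gamma(y)))\leq Mr-\frac d2r^2<-Mr$, so $\eta_t(\gamma(y))\notin Z$. Hence (P4) applies to $h_t:=\pi\circ\eta_t\circ\gamma$, where $\pi$ is the orthogonal projection onto $Y$. Thus for each $t>0$ there is $y\in D$ with $\eta_t(\gamma(y))\in Z$. By \eqref{descent} and \eqref{levels}, the arc $\eta_s(\gamma(y))$, $0\leq s\leq t$, lies in $K$, and
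\[
t\min_K\|G\|^2\leq J(\gamma(y))-J(\eta_t(\gamma(y)))\leq2Mr.
\]
As $t$ is arbitrary, $\min_K\|G\|=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $r>10M/d$ and put $\bL:=\A-\lambda_0$ and $X_0:=\Ker\bL$. Let $\Q_-$, $\bP$, $\Q_+$ be the spectral projections of $\bL$ corresponding to $(-\infty,-d]$, $\{0\}$, $[d,\infty)$, respectively. They are mutually orthogonal, add up to the identity and map $H^2$ into itself, and
\begin{equation}\label{gap}
\pm\la\bL w,\Q_\pm w\ra\geq d\|\Q_\pm w\|^2,\qquad w\in H^2.
\end{equation}

\emph{Step 1: approximate solutions.} Take a sequence $(\varphi_j)$ dense in $H^2$ and let
\[
Y_n:=\spn\{\Q_-\varphi_j\mid j\leq n\},\qquad Z_n:=X_0\oplus\spn\{\Q_+\varphi_j\mid j\leq n\}.
\]
The space $E_n:=Y_n\oplus Z_n\subset H^2$ is finite-dimensional, contains $\varphi_1,\dots,\varphi_n$ and is invariant under $\Q_\pm$. Give it the inner product of $L^2$, and let $\Pi_n:L^2\to E_n$ be the orthogonal projection. By \eqref{gap}, Lemma \ref{lem:sphere} applies to $T:=\Pi_n\bL|_{E_n}$, any unit vector $e\in X_0$, and $g:=\Psi|_{E_n}$, whose gradient is $\Pi_n\F$. We obtain $u_n\in E_n$ and $\mu_n\in\R$ such that $\|u_n\|=r$, $|\mu_n|\leq5M/r<d/2$ and
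\begin{equation}\label{galerkin}
\la\bL u_n,\varphi\ra=\la\mu_nu_n+\F(u_n),\varphi\ra\qquad\text{for all }\varphi\in E_n.
\end{equation}

\emph{Step 2: passage to the limit.} Taking $\varphi=u_n$ gives $\la\bL u_n,u_n\ra\leq6Mr$, so $(u_n)$ is bounded in $H^1$ by \eqref{garding}. Along a subsequence, $\mu_n\to\mu$ with $|\mu|\leq d/2$, and $u_n\rightharpoonup u$ in $H^1$. By (P1) and \eqref{Fcont}, $\F(u_n)\to\F(u)$ in $L^2$. Hence \eqref{galerkin} yields
\[
\la u,\bL\varphi\ra=\la\mu u+\F(u),\varphi\ra
\]
for each $\varphi=\varphi_j$ and, by density, for all $\varphi\in H^2$. Since $\bL$ is self-adjoint, $u\in H^2$ and
\begin{equation}\label{limit}
(\bL-\mu)u=\F(u).
\end{equation}
In other words, $u$ solves \eqref{problem} with $\lambda:=\lambda_0+\mu$.

\emph{Step 3: the norm is preserved.} Put $w_n:=u_n-u$. Since $w_n\rightharpoonup0$ and $\bP$ has finite rank, $\bP w_n\to0$. Using \eqref{galerkin} with $\varphi=\Q_\pm u_n$ and \eqref{limit} in the first line below, and the symmetry of $\bL$ in the second, we get
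\begin{align*}
\la(\bL-\mu)w_n,\Q_\pm u_n\ra&=\la(\mu_n-\mu)u_n+\F(u_n)-\F(u),\Q_\pm u_n\ra\to0,\\
\la(\bL-\mu)w_n,\Q_\pm u\ra&=\la w_n,(\bL-\mu)\Q_\pm u\ra\to0.
\end{align*}
Subtracting and applying \eqref{gap}, we find that
\[
\tfrac d2\|\Q_\pm w_n\|^2\leq\pm\la(\bL-\mu)w_n,\Q_\pm w_n\ra\to0.
\]
Thus $u_n\to u$ in $L^2$ and $\|u\|=r$. Finally, $\dist(\mu,\sigma(\bL))=|\mu|$ because $|\mu|\leq d/2$, so \eqref{limit} gives $|\mu|r\leq\|(\bL-\mu)u\|\leq M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CK}]
The number $\lambda_0$ is an isolated eigenvalue of finite multiplicity, by assumption in case (i) and by Lemma \ref{lem:spectrum} in case (ii). For each integer $n>10M/d$, Theorem \ref{thm:main} provides a solution $(\lambda_n,u_n)$ of \eqref{problem} with $|\lambda_n-\lambda_0|\leq M/n$ and $\|u_n\|_{H^1}\geq\|u_n\|=n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adams} R. A. Adams, J. J. F. Fournier, \emph{Sobolev Spaces}, 2nd ed., Academic Press, 2003.

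\bibitem{CFP} R. Chiappinelli, M. Furi, M. P. Pera, \emph{Persistence of the normalized eigenvectors of a perturbed operator in the variational case}, Glasgow Math. J. 55 (2013), 629--638.

\bibitem{CK} A. \'Cwiszewski, W. Kryszewski, \emph{Bifurcation from infinity for elliptic problems on $\R^N$}, arXiv:1806.03312 (2018).

\bibitem{Deimling} K. Deimling, \emph{Nonlinear Functional Analysis}, Springer-Verlag, Berlin, 1985.

\bibitem{Kras} M. A. Krasnoselskii, \emph{Topological Methods in the Theory of Nonlinear Integral Equations}, Pergamon Press, 1964.

\bibitem{KS} W. Kryszewski, A. Szulkin, \emph{Bifurcation from infinity for an asymptotically linear Schr\"odinger equation}, J. Fixed Point Theory Appl. 16 (2014), 411--435.

\bibitem{LW} C. Li, J. Wang, \emph{Bifurcation from infinity of the Schr\"odinger equation via invariant manifolds}, arXiv:2103.04082 (2021).

\bibitem{MS} J. Mawhin, K. Schmitt, \emph{Landesman-Lazer type problems at an eigenvalue of odd multiplicity}, Results Math. 14 (1988), 138--146.

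\bibitem{Persson} A. Persson, \emph{Bounds for the discrete part of the spectrum of a semi-bounded Schr\"odinger operator}, Math. Scand. 8 (1960), 143--154.

\bibitem{Rab73} P. H. Rabinowitz, \emph{On bifurcation from infinity}, J. Differential Equations 14 (1973), 462--475.

\bibitem{Rab78} P. H. Rabinowitz, \emph{Periodic solutions of Hamiltonian systems}, Comm. Pure Appl. Math. 31 (1978), 157--184.

\bibitem{Rab86} P. H. Rabinowitz, \emph{Minimax Methods in Critical Point Theory with Applications to Differential Equations}, CBMS Regional Conf. Ser. in Math. 65, Amer. Math. Soc., 1986.

\bibitem{RS} M. Reed, B. Simon, \emph{Methods of Modern Mathematical Physics}, Vols. I and II, Academic Press, 1980 and 1975.

\bibitem{SW} K. Schmitt, Z. Q. Wang, \emph{On bifurcation from infinity for potential operators}, Differential Integral Equations 4 (1991), 933--943.

\bibitem{Stuart} C. A. Stuart, \emph{Asymptotic bifurcation and second order elliptic equations on $\R^N$}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 32 (2015), 1259--1281.

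\bibitem{Toland} J. F. Toland, \emph{Bifurcation and asymptotic bifurcation for non-compact nonsymmetric gradient operators}, Proc. Roy. Soc. Edinburgh Sect. A 73 (1975), 137--147.

\end{thebibliography}

\end{document}
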